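\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Schr\"odinger with BV coefficients]
{The sharp threshold for the dispersive estimate
for the Schr\"odinger equation with BV coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $iu_t+(au_x)_x=0$ on the line, where $a$ has
bounded variation and is bounded away from zero. Banica conjectured
that its flow satisfies the free $L^1\to L^\infty$ estimate. We prove
that this is true for $|t|\ge1$ and false in general as $t\to0$, even
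for continuous monotone $a$. We find the optimal condition on the
sizes of the jump part and of the Cantor part of $(\log a)'$ which
guarantees the estimate for all times. It holds in particular whenever
the Cantor part vanishes.

\noindent
For each $p>2$ we also show that the $L^{p'}\to L^p$ estimate can fail.
\end{abstract}


\maketitle

\section{Introduction}\label{sec.intro}

The subject of this paper is the dispersive behaviour of the solutions of
\begin{equation}\label{eq.main}
iu_t+(a(x)u_x)_x=0,\qquad u(0,x)=f(x),\qquad x\in\R,
\end{equation}
where $a$ has finite total variation on $\R$ and $\inf a>0$. The
solution is $e^{-itH_a}f$, where $H_a$ is the self-adjoint operator
associated with the form $\int a|u_x|^2dx$ on $H^1(\R)$. If $a$ is a
step function, $H_a$ is an operator with point interactions: $u$ and
$au_x$ are required to be continuous across each jump.

For constant $a$ and $2\le p\le\infty$ one has
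\begin{equation}\label{eq.disp}
\|e^{-itH_a}f\|_{L^p(\R)}\le
\frac{C}{|t|^{\frac12-\frac1p}}\|f\|_{L^{p'}(\R)},
\qquad f\in L^{p'}\cap L^2 .
\end{equation}
The case $p=\infty$, which implies the others, is the dispersive
estimate. It extends to coefficients with two decaying derivatives
\cite{DF}, while H\"older continuous coefficients of unbounded
variation can trap waves \cite{CZ}. Banica \cite{Ba} proved it for
step functions with finitely many jumps and conjectured that it holds
for every $a$ of bounded variation (see the introduction of
\cite{BP}). Burq and Planchon \cite{BP} proved smoothing and Strichartz
estimates for all such $a$, by an argument which avoids
\eqref{eq.disp}.

To our knowledge, the best result on the conjecture is due to Beli,
Ignat and Zuazua \cite{BIZ}, who obtained the dispersive estimate when
$\log a$ has variation less than $2\pi$. They showed that $2\pi$ is
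optimal for a related estimate for the wave equation, and left open
whether dispersion can fail at all for \eqref{eq.main}. For infinitely
many $\delta$ potentials, which unlike jumps of $a$ become transparent
at high frequency, see the recent paper \cite{DDL}.

Here we settle the conjecture. The measure $(\log a)'$ is the sum of an
absolutely continuous part, a jump part and a singular continuous
(Cantor) part. We denote their total variations by $V_{ac}$, $V_j$,
$V_c$, and put $V=V_{ac}+V_j+V_c$. The relevant condition is
\begin{equation}\label{eq.cond}
V_c+8\arctan\Big(\tanh\frac{V_j}{8}\Big)<2\pi .
\end{equation}
The second term is at most $V_j$ and is always less than $2\pi$. Hence
\eqref{eq.cond} holds if $V<2\pi$, and it also holds if $V_c=0$,
however large $V_{ac}$ and $V_j$ are.

Our first result contains the estimates.

\begin{theorem}\label{th.1}
Let $a$ have bounded variation and $\inf a>0$. Then \eqref{eq.disp}
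holds, with $C$ depending on $a$ and $p$, in each of the following cases:
\begin{itemize}
\item[(i)] $p=\infty$ and $|t|\ge1$;
\item[(ii)] $p=\infty$ and $t\ne0$, provided \eqref{eq.cond} is satisfied;
\item[(iii)] $2\le p<2+4\log_2\coth(V/4)$ and $t\neq0$.
\end{itemize}
\end{theorem}

The second result shows that \eqref{eq.cond} cannot be improved. We
call $a$ a \emph{counterexample for the exponent $p$} if
\[
\limsup_{t\to0^+}\ t^{\frac12-\frac1p}\,
\|e^{-itH_a}\|_{L^{p'}\to L^p}=\infty .
\]

\begin{theorem}\label{th.2}
\emph{(i)} Let $V_c,V_j\ge0$ be any numbers for which \eqref{eq.cond}
is false. There is a nondecreasing counterexample for $p=\infty$ with
these values of $V_c,V_j$ and with $V_{ac}=0$. In particular, there is
a continuous nondecreasing counterexample with $1\le a\le e^{2\pi}$.

\emph{(ii)} For every $p\in(2,\infty)$ and every $V_c\in(0,2/5]$ there
is a nondecreasing counterexample for the exponent $p$ with two jumps,
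this value of $V_c$, and $V_{ac}=0$.

In both cases $a'$ has compact support.
\end{theorem}

The approach comes from the work of D'Ancona, Pierfelice and Teta
\cite{DPT} on point interactions in $\R^3$. There the resolvent is
expressed through explicit outgoing waves and the inverse of a matrix
$\Gamma(\mu)$. Following \cite{RS}, the spectral integral is read as a
solution of the free one dimensional Schr\"odinger equation, so that
the estimate reduces to the integrability of the Fourier transform of
$\Gamma(\mu)^{-1}$. For \eqref{eq.main} the role of $\Gamma$ is played
by a scalar function $A(\mu)$, which is the Fourier transform of a
finite measure and satisfies $|A|\ge1$. The question is whether $1/A$
is also such a transform.

Questions of this kind are usually answered by Wiener's lemma, as in
\cite{Ba,GS}. However, the lemma is false for general measures, as
Wiener and Pitt discovered (\cite{WP}; see \cite[Chapters 5 and 6]{Ru}).
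Condition \eqref{eq.cond} rules out this phenomenon. The main new point
in Theorem \ref{th.2} is that the quadratic phase of the free kernel is
able to detect it. For jumps in generic position and suitable small
times, this phase acts on $1/A$ as the Schr\"odinger flow on a torus of
large dimension.

Section \ref{sec.op} gives a formula for the functions of $H_a$.
Theorem \ref{th.1} is proved in Section \ref{sec.pos}, and the two
parts of Theorem \ref{th.2} in Sections \ref{sec.inf} and \ref{sec.p}.

\section{The Schr\"odinger operator with a BV coefficient}\label{sec.op}

Take $a$ right continuous and set
\[
y=\int_0^x a^{-1/2},\qquad \varphi(y)=\tfrac14\log a(x),\qquad
\rho=\varphi' .
\]
The change of variable is bi-Lipschitz, so it respects the splitting of
a measure into its three parts. The total variations of $\rho$, of its
jump part and of its Cantor part are therefore
\[
\Theta=V/4,\qquad J=V_j/4,\qquad c=V_c/4 .
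\]
Every finite real measure $\rho$ arises in this way, with
$x=\int_0^ye^{2\varphi}$. The map $u\mapsto e^{\varphi}u$ is unitary
from $L^2(dx)$ to $L^2(dy)$ and is an isomorphism between the
corresponding $L^p$ spaces. It transforms $H_a$ into
\[
L=L_\rho=-e^{-\varphi}\partial_y\,e^{2\varphi}\,\partial_y\,e^{-\varphi}.
\]
It is thus enough to study $L$. Note that $L\ge0$ and that $0$ is not
an eigenvalue. We assume $\Theta>0$.

To treat the three parts of $\rho$ together, we use the variation as a
parameter. For $y\in\R$ and $0<s<\Theta$ let
\[
\ell(y)=|\rho|((-\infty,y]),\qquad
z(s)=\inf\{y:\ell(y)\ge s\},\qquad
\sigma(s)=\frac{d\rho}{d|\rho|}(z(s))=\pm1 .
\]
The nondecreasing map $z$ sends $ds$ to $|\rho|$ and $\sigma\,ds$ to
$\rho$. For $\mu\in\R$ consider on $[0,\Theta]$ the system
\begin{equation}\label{eq.sys}
\frac{d\psi}{ds}=\cE(s)\psi,\qquad
\cE(s)=\sigma(s)E(2\mu z(s)),\qquad
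E(\theta)=\begin{pmatrix}0&e^{-i\theta}\\ e^{i\theta}&0\end{pmatrix}.
\end{equation}
For $s'\le s$ its propagator is
\begin{equation}\label{eq.dyson}
M(s,s')=I+\sum_{n\ge1}\ \int_{s'<s_1<\dots<s_n<s}
\cE(s_n)\cdots\cE(s_1)\,ds_1\cdots ds_n .
\end{equation}
The inverse $M(s',s)$ is given by the same series with integrand
$(-1)^n\cE(s_1)\cdots\cE(s_n)$. To a solution $\psi=(\psi_1,\psi_2)$
of \eqref{eq.sys} we associate
\begin{equation}\label{eq.v}
v=\psi_1(s)e^{i\mu y}+\psi_2(s)e^{-i\mu y},\qquad
\tilde v=\psi_1(s)e^{i\mu y}-\psi_2(s)e^{-i\mu y},\qquad s=\ell(y).
\end{equation}
Then $u=e^{-\varphi}v$ and $\tilde u=i\mu e^{\varphi}\tilde v$ are
locally Lipschitz functions of $y$, and
\begin{equation}\label{eq.SL}
u'=e^{-2\varphi}\tilde u,\qquad \tilde u'=-\mu^2e^{2\varphi}u .
\end{equation}
To see this, complete the graph of $\ell$ with vertical segments and
parametrize the resulting curve by $y+s$. Along it $y$, $s$ and
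$\varphi=\varphi(-\infty)+\int_0^s\sigma$ are Lipschitz, and $z(s)=y$
wherever $s$ has positive derivative. Hence \eqref{eq.sys} gives
$dv=v\,d\varphi+i\mu\tilde v\,dy$ and
$d\tilde v=-\tilde v\,d\varphi+i\mu v\,dy$. The terms with $d\varphi$
cancel in $du$ and $d\tilde u$, and \eqref{eq.SL} follows.

Let $e_1,e_2$ be the standard basis of $\mathbb C^2$. We denote by
$v_\pm(y,\mu)$, $\tilde v_\pm(y,\mu)$ the functions \eqref{eq.v}
associated with $\psi^+(s)=M(s,\Theta)e_1$ and $\psi^-(s)=M(s,0)e_2$,
and we define
\[
A(\mu)=[M(\Theta,0)]_{22}.
\]
Finally, $\cB$ is the commutative Banach algebra of the functions
\[
F(\mu)=\int_\R e^{i\mu\xi}\,d\nu(\xi),\qquad \|F\|_\cB=|\nu|(\R),
\]
where $\nu$ is a finite complex measure.

\begin{lemma}\label{lem.ker}
For $\mu\in\R$ and $y'\le y$ we have
\begin{equation}\label{eq.bounds}
|A(\mu)|\ge1,\qquad \|A\|_\cB\le\cosh\Theta,\qquad
\|v_+(y,\cdot)v_-(y',\cdot)\|_\cB\le e^\Theta .
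\end{equation}
If $G$ is even, continuous, bounded and integrable, then $G(\sqrt L)$
has a symmetric kernel, given for $y'\le y$ by
\begin{equation}\label{eq.stone}
\frac1{2\pi}\int_\R G(\mu)\,k(y,y',\mu)\,d\mu,\qquad
k(y,y',\mu)=\frac{v_+(y,\mu)\,v_-(y',\mu)}{A(\mu)} .
\end{equation}
\end{lemma}

\begin{proof}
The quantity $|\psi_2|^2-|\psi_1|^2$ is conserved by \eqref{eq.sys},
and so $|A|\ge1$. Write $z_k=z(s_k)$. The integrand in
\eqref{eq.dyson} is diagonal for even $n$ and antidiagonal for odd
$n$, with nonzero entries
$\pm\exp(\pm2i\mu(z_n-z_{n-1}+\dots\pm z_1))$. After integration these
become Fourier transforms of real measures of variation at most
$(s-s')^n/n!$. This gives $\|A\|_\cB\le\cosh\Theta$,
$\|v_-(y',\cdot)\|_\cB\le e^{\ell(y')}$ and
$\|v_+(y,\cdot)\|_\cB\le e^{\Theta-\ell(y)}$, and hence
\eqref{eq.bounds}.

In the series for $A$, $e^{\mp i\mu y}v_\pm$ and
$e^{\mp i\mu y}\tilde v_\pm$, each exponent is $2i\mu$ times a sum of
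distances between consecutive points of $z_1\le\dots\le z_n$. Here,
for odd $n$, the point $y$ is adjoined on the right for $v_-$ and on
the left for $v_+$. Thus the corresponding measures live on
$[0,\infty)$, and these functions extend to $\Im\mu\ge0$ as continuous
functions, holomorphic in the interior and bounded by $e^\Theta$.
Since $\cE$ has zero trace, for real $\mu$ the Wronskian is
\[
u_+\tilde u_--u_-\tilde u_+=-2i\mu\det(\psi^+,\psi^-)=-2i\mu A(\mu).
\]
This identity and the integrated form of \eqref{eq.SL} persist for
$\Im\mu>0$, where $u_\pm$ decays exponentially at $\pm\infty$.
Therefore $(L-\mu^2)^{-1}$ has kernel $\frac{i}{2\mu}k(y,y',\mu)$, and
$k$ is continuous up to the real axis, locally uniformly bounded in
$\mu$ there. For real $\mu$ we have
$k(y,y',-\mu)=\overline{k(y,y',\mu)}$. Stone's formula now yields
\eqref{eq.stone}.
\end{proof}

\section{Proof of the dispersive estimates}\label{sec.pos}

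We shall apply \eqref{eq.stone} with a factor
$e^{-(\varepsilon+it)\mu^2}$, $0<\varepsilon\le1$. Since
$e^{-\varepsilon L}\to I$ strongly, it suffices to bound the kernels
uniformly in $\varepsilon$. As in \cite{DPT}, the integral in $\mu$ is
a free wave: if $F\in\cB$ is the transform of $\nu$, then
\begin{equation}\label{eq.free}
\frac1{2\pi}\int_\R e^{-(\varepsilon+it)\mu^2}F(\mu)\,d\mu
=\int_\R\frac{e^{-\xi^2/4(\varepsilon+it)}}
{\sqrt{4\pi(\varepsilon+it)}}\,d\nu(\xi),
\end{equation}
and the modulus of the right side is at most
$(4\pi|t|)^{-1/2}\|F\|_\cB$.

\subsection*{Large times}
If $b$ is bounded together with its first two derivatives, then
\begin{equation}\label{eq.free2}
\Big|\int_\R e^{-(\varepsilon+it)\mu^2}F(\mu)b(\mu)\,d\mu\Big|
\le C|t|^{-1/2}\|F\|_\cB\|b\|_{C^2},\qquad |t|\ge1 .
\end{equation}
Indeed, by Fubini's theorem we may take $F=e^{i\mu\xi}$. We substitute
$\mu=\xi/2t+|t|^{-1/2}\lambda$. Up to a phase, the integral becomes
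$|t|^{-1/2}\int e^{\mp i\lambda^2}b_1(\lambda)\,d\lambda$, where
$b_1=e^{-\varepsilon\mu^2}b$ satisfies
$\|b_1\|_{C^2}\le C\|b\|_{C^2}$. Two integrations by parts in the
region $|\lambda|>1$ prove \eqref{eq.free2}.

We now argue as in Sj\"ostrand's version of Wiener's lemma \cite{Sj}.
Write $A=A_0+A_1$, where $A_0$ is the transform of a compactly
supported measure and $\|A_1\|_\cB\le1/4$. Then $A_0$ has bounded
derivatives and $|A_0|\ge3/4$, so that
\[
k=\sum_{n\ge0}v_+v_-(-A_1)^n\,A_0^{-n-1},\qquad
\|A_0^{-n-1}\|_{C^2}\le C(n+1)^2(4/3)^n .
\]
By \eqref{eq.bounds} and \eqref{eq.free2}, for $|t|\ge1$ the kernel of
$e^{-(\varepsilon+it)L}$ is bounded by
$C|t|^{-1/2}\sum_n(n+1)^23^{-n}$. This proves part (i) of
Theorem \ref{th.1}.

\subsection*{All times}
Part (ii) follows from \eqref{eq.bounds}, \eqref{eq.stone},
\eqref{eq.free} and the next lemma. In the present notation,
\eqref{eq.cond} reads
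\begin{equation}\label{eq.cond2}
c+2\omega_0<\frac\pi2,\qquad\text{where}\quad
\omega_0=\arctan\Big(\tanh\frac J2\Big).
\end{equation}

\begin{lemma}\label{lem.inv}
If \eqref{eq.cond2} holds, then $1/A\in\cB$.
\end{lemma}

\begin{proof}
By Gelfand's theorem it suffices to show that $\chi(A)\neq0$ for every
nonzero multiplicative linear functional $\chi$ on $\cB$. Recall that
$\|\chi\|=1$. The transforms of $L^1$ functions form an ideal of
$\cB$. If $\chi$ does not vanish identically on this ideal, then it is
evaluation at some $\mu\in\R$ on the ideal, and hence on all of $\cB$.
In that case $|\chi(A)|\ge1$. So we assume that $\chi$ vanishes on the
ideal.

We let $\chi$ act entrywise on matrices. For a Borel set
$S\subset(0,\Theta)$, the entries of $\int_S\cE\,ds$ (integrated for
each fixed $\mu$) belong to $\cB$ and have norm at most $|S|$.
Therefore
\[
\chi\Big(\int_S\cE\,ds\Big)=\int_S
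\begin{pmatrix}0&g_1\\ g_2&0\end{pmatrix}ds
\qquad\text{with}\quad |g_1|,|g_2|\le1 .
\]
Split $\R$ into three Borel sets carrying the three parts of $\rho$,
the one for the jump part being the set of atoms. Let $S_{ac},S_j,S_c$
be their preimages under $z$, so that $|S_j|=J$ and $|S_c|=c$. If
$S\subset S_{ac}$, the image of $1_S\,\sigma\,ds$ under $z$ is
absolutely continuous. Hence $g_1=g_2=0$ a.e.\ on $S_{ac}$. The set
$S_j$ is a countable union of intervals on which $z$ and $\sigma$ are
constant. On such an interval $g_1=\sigma\chi(e^{-2i\mu z})$ and
$g_2=\sigma\chi(e^{2i\mu z})$. These two numbers have product $1$ and
modulus at most $1$, so $g_2=\overline{g_1}$ on $S_j$.

By \eqref{eq.dyson},
$M(s+\delta,s)=I+\int_s^{s+\delta}\cE+O(\delta^2)$ in $\cB$. It follows
that $(m_1,m_2)=\chi(M(s,0)e_2)$ is a Lipschitz solution of
\[
m_1'=g_1m_2,\qquad m_2'=g_2m_1,\qquad m_1(0)=0,\quad m_2(0)=1,
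\]
and $m_2(\Theta)=\chi(A)$. The vector $(m_1,m_2)$ never vanishes. Put
$X=|m_2|$, $Y=|m_1|$ and $\omega=\arctan(Y/X)\in[0,\pi/2]$. This
function is Lipschitz, and almost everywhere
\[
\omega'=\frac{XY'-YX'}{X^2+Y^2},\qquad
|X'|\le|g_2|Y,\qquad |Y'|\le|g_1|X .
\]
Thus $|\omega'|\le1$, and $\omega'=0$ on $S_{ac}$. On $S_j$ we have
$XX'=YY'$. If $XY\neq0$, this means $X'=\lambda Y$ and $Y'=\lambda X$
with $|\lambda|\le1$, whence
\[
|\omega'|\le|\cos2\omega|\qquad\text{a.e. on }S_j .
\]
The same bound holds if $XY=0$, since then $|\cos2\omega|=1$.

Suppose that $\chi(A)=0$. Then $\omega(0)=0$ and
$\omega(\Theta)=\pi/2$. Let $\kappa=\cos2\omega_0$ and
$W(\omega)=\min\{1,\kappa/|\cos2\omega|\}$. Since
$\int_0^{\omega_0}d\omega/\cos2\omega=J/2$, we get
\[
\kappa J+\frac\pi2-2\omega_0=\int_0^{\pi/2}W\,d\omega
=\int_0^\Theta W(\omega(s))\,\omega'(s)\,ds
\le\kappa|S_j|+|S_c|=\kappa J+c .
\]
This contradicts \eqref{eq.cond2}.
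\end{proof}

\subsection*{Exponents close to 2}
The function $b=1-|A|^2/\cosh^2\Theta$ is even, and by
\eqref{eq.bounds} we have $0\le b\le\tanh^2\Theta$ and
$\|b\|_\cB\le2$. Put $G_n=(1-b)b^n$, so that $\sum_{n\ge0}G_n=1$. The
denominator of $k$ cancels in
\[
G_nk=(\cosh\Theta)^{-2}\,\overline A\,v_+v_-\,b^n,
\]
and so $\|G_nk\|_\cB\le2^{n+1}$. Hence $G_n(\sqrt L)e^{-itL}$ has norm
at most $2^n|t|^{-1/2}$ from $L^1$ to $L^\infty$, and at most
$\tanh^{2n}\Theta$ on $L^2$. By interpolation, its norm from $L^{p'}$
to $L^p$ is at most
\[
\big(2^{p-2}\tanh^4\Theta\big)^{n/p}\,|t|^{-\frac12+\frac1p}.
\]
These bounds are summable for $p<2+4\log_2\coth\Theta$. The proof of
Theorem \ref{th.1} is complete.

\section{Proof of the negative result for $p=\infty$}\label{sec.inf}

The two lemmas of this section hold for $2<p\le\infty$ and will be
used again in Section \ref{sec.p}. Let $\rho$ be a positive measure
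supported in $(0,3)$. For $t>0$ define
\[
D_p(\rho,t)=t^{\frac12-\frac1p}\sup|\langle e^{-itL_\rho}f,g\rangle| ,
\]
where $f,g\in L^1\cap L^2$ have unit norm in $L^{p'}$, $f$ vanishes on
$(0,\infty)$ and $g$ vanishes on $(-\infty,3)$. For $y'\le0$ and
$y\ge3$ we have $k=e^{i\mu(y-y')}/A(\mu)$, so that
\begin{equation}\label{eq.trans}
\langle e^{-itL_\rho}f,g\rangle=\frac1{2\pi}\int_\R
\frac{e^{-it\mu^2}}{A(\mu)}\,\hat f(\mu)\,\overline{\hat g(\mu)}\,d\mu .
\end{equation}
If measures of this kind with a fixed mass converge weakly to another
one, the associated functions $z(s)$ converge almost everywhere. Then
$A(\mu)$ converges pointwise by \eqref{eq.dyson}, and
\eqref{eq.trans} converges because $|A|\ge1$. Consequently
$D_p(\cdot,t)$ is weakly lower semicontinuous.

Fix $c>0$ and $h\ge0$, and put $r=\tanh h$. We first study the step
coefficients given by
\begin{equation}\label{eq.step}
\rho=h\delta_{z_0}+\frac cN\sum_{j=1}^N\delta_{z_j}+h\delta_{z_{N+1}},
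\qquad 0<z_0<z_1<\dots<z_{N+1}<3 .
\end{equation}
For $\theta=(\theta_0,\dots,\theta_{N+1})\in\T^{N+2}$ let
\[
P=e^{\frac cNE(\theta_N)}\cdots e^{\frac cNE(\theta_1)},\qquad
\cT_N(\theta)=\frac1{[e^{hE(\theta_{N+1})}\,P\,e^{hE(\theta_0)}]_{22}} .
\]
By \eqref{eq.sys}, $1/A(\mu)=\cT_N(2\mu\mathbf z)$ with
$\mathbf z=(z_0,\dots,z_{N+1})$. All the matrices here belong to
$SU(1,1)$, so $\cT_N$ is smooth and $|\cT_N|\le1$. Since
$e^{hE}=(\cosh h)(I+rE)$, we can also write
\begin{equation}\label{eq.T}
\cT_N=\frac{1-r^2}{X(w)+\zeta Y(w)},\qquad
\begin{pmatrix}Y(w)\\X(w)\end{pmatrix}=P\begin{pmatrix}w\\1\end{pmatrix},
\qquad w=re^{-i\theta_0},\quad \zeta=re^{i\theta_{N+1}} .
\end{equation}

Tori carry the normalized Haar measure. For $\beta\in\R$ let $U_\beta$
be the Schr\"odinger flow in the variables $\theta_1,\dots,\theta_N$,
that is
$U_\beta e^{im\cdot\theta}=e^{i\beta(m_1^2+\dots+m_N^2)}e^{im\cdot\theta}$.
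The number
\[
\Lambda_N(p)=\sup_{\beta\in\R}\|U_\beta\cT_N\|_{L^p(\T^{N+2})}
\]
depends on $c$ and $h$, but not on the positions $z_j$.

\begin{lemma}\label{lem.torus}
If the numbers $z_0,\dots,z_{N+1}$ in \eqref{eq.step} are
algebraically independent over $\mathbb Q$, then
$\limsup_{t\to0^+}D_p(\rho,t)\ge\Lambda_N(p)/8$.
\end{lemma}

\begin{proof}
Write $\cT_N=\sum_m\tau_me^{im\cdot\theta}$, where
$\sum|\tau_m|<\infty$. By \eqref{eq.stone} and \eqref{eq.free}, for
$y'\le0$ and $y\ge3$ the kernel of $e^{-itL}$ is $K(y-y')$, where
\[
K(\xi)=\frac1{\sqrt{4\pi it}}\sum_m\tau_m\,e^{i(\xi+2m\cdot\mathbf z)^2/4t}
=\frac{e^{i\xi^2/4t}}{\sqrt{4\pi it}}\,Q_t\Big(\frac{\xi\mathbf z}t\Big),
\qquad
Q_t(\theta)=\sum_m\tau_m\,e^{i(m\cdot\mathbf z)^2/t}e^{im\cdot\theta}.
\]
Fix $t$ and let $f_\delta=\delta^{-1}1_{[-\delta,0]}$, so that
$\|f_\delta\|_{L^{p'}}=\delta^{-1/p}$. Since $Q_t$ is uniformly
continuous, as $\delta\to0$ we have
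\[
K(y-y')=K(y)e^{-iyy'/2t}+o(1)
\]
uniformly for $-\delta\le y'\le0$ and $3\le y\le t/\delta$. In this
range $|yy'/2t|\le1/2$, and so
$|e^{-itL}f_\delta(y)|\ge\frac12|K(y)|-o(1)$. The $z_j$ are rationally
independent, so the line $y\mapsto y\mathbf z/t$ is equidistributed in
$\T^{N+2}$. Therefore
\[
\|e^{-itL}f_\delta\|_{L^p(3,t/\delta)}\ge
\Big(\frac t\delta\Big)^{1/p}
\Big(\frac{\|Q_t\|_{L^p}}{2\sqrt{4\pi t}}-o(1)\Big),
\]
which gives $D_p(\rho,t)\ge\|Q_t\|_{L^p}/8$.

The numbers $z_j^2$ and $2z_jz_k$, $j<k$, are also rationally
independent. Given $\beta$, Kronecker's theorem provides a sequence
$t\to0^+$ along which $e^{iz_j^2/t}\to e^{i\beta}$ for $1\le j\le N$,
while $e^{iz_0^2/t}$, $e^{iz_{N+1}^2/t}$ and all the $e^{2iz_jz_k/t}$
with $j<k$ tend to $1$. Along this sequence $Q_t\to U_\beta\cT_N$
uniformly.
\end{proof}

Each step coefficient satisfies the dispersive estimate. To obtain a
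single counterexample we pass to the limit by a category argument.

\begin{lemma}\label{lem.baire}
Assume that $\Lambda_N(p)\to\infty$ as $N\to\infty$. Then there is a
nondecreasing counterexample for the exponent $p$ such that $a'$ has
compact support, $V_{ac}=0$, $V_c=4c$, $V_j=8h$, and $a=1$ near
$-\infty$. It has two jumps if $h>0$ and is continuous if $h=0$.
\end{lemma}

\begin{proof}
Fix algebraically independent numbers $z_-\in(0,1)$ and $z_+\in(2,3)$.
Let $\mathcal P$ be the compact metrizable space of probability
measures on $[1,2]$, with the weak topology. For $\nu\in\mathcal P$
put $\rho_\nu=h\delta_{z_-}+c\nu+h\delta_{z_+}$. Let $\mathcal O_n$ be
the set of those $\nu$ which have the following three properties:
\begin{itemize}
\item[(a)] $D_p(\rho_\nu,t)>n$ for some $t\in(0,1/n)$;
\item[(b)] every atom of $\nu$ has mass less than $1/n$;
\item[(c)] $\nu(O)>1-2^{-n}$ for some open set $O$ with $|O|<2^{-n}$.
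\end{itemize}
Each condition is open: (a) by lower semicontinuity, (b) and (c) by the
portmanteau theorem.

By Lemma \ref{lem.torus}, for all large $N$ the set $\mathcal O_n$
contains every measure $N^{-1}\sum_{j=1}^N\delta_{z_j}$ such that
$z_-,z_1,\dots,z_N,z_+$ are algebraically independent. Almost every
point of $[1,2]^N$ has this property, so $\mathcal O_n$ is dense. By
Baire's theorem there is $\nu\in\bigcap_n\mathcal O_n$. It has no
atoms by (b), and it is singular by (c) and the Borel--Cantelli lemma.
By (a), the coefficient associated with
$\varphi(y)=\rho_\nu((-\infty,y])$ is a counterexample.
\end{proof}

We can now prove part (i) of Theorem \ref{th.2}. Take $c=V_c/4$ and
$h=V_j/8$. The failure of \eqref{eq.cond} means that
\begin{equation}\label{eq.viol}
c\ge\frac\pi2-2\arctan r>0 .
\end{equation}
By Lemma \ref{lem.baire}, it suffices to rule out that
$\Lambda_N(\infty)\le\Lambda<\infty$ along a sequence $N\to\infty$.

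Assume this bound. Freeze $\theta_0=-\pi/2$ and $\theta_{N+1}=\pi/2$,
so that $w=\zeta=ir$ in \eqref{eq.T}. Let $\tau_m$, $m\in\mathbb Z^N$,
now denote the Fourier coefficients of $\cT_N$ in the remaining
variables, and set
\[
\Phi_N(\eta)=\sum_{m\in\mathbb Z^N}\tau_m\,\eta^{m_1^2+\dots+m_N^2},
\qquad |\eta|\le1 .
\]
This function is continuous on the closed disc and holomorphic inside.
Since $\Phi_N(e^{i\beta})$ is a value of $U_\beta\cT_N$, the maximum
principle gives $|\Phi_N|\le\Lambda$.

For $0<\eta<1$ the Schr\"odinger flow is replaced by the heat flow,
and the limit of $\Phi_N(\eta)$ can be computed. Indeed,
$\Phi_N(\eta)$ is the expectation of $\cT_N$ when
$\theta_1,\dots,\theta_N$ are independent, each with the positive
density $\sum_n\eta^{n^2}e^{in\theta}$. The expectation of
$E(\theta_j)$ is $\eta E(0)$, so that of $P$ is
\[
\Big(\cosh\frac cN\,I+\eta\sinh\frac cN\,E(0)\Big)^N
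\longrightarrow e^{c\eta E(0)} .
\]
Changing a single $\theta_j$ changes $P$ by $O(1/N)$. By the
orthogonality of martingale differences, the entries of $P$ have
variance $O(1/N)$. Thus $P\to e^{c\eta E(0)}$ in probability. Since
$\cT_N$ is a fixed bounded continuous function of $P\in SU(1,1)$,
formula \eqref{eq.T} gives
\[
\Phi_N(\eta)\longrightarrow\frac{1-r^2}{\Delta(\eta)},\qquad
\Delta(\eta)=(1-r^2)\cosh c\eta+2ir\sinh c\eta,\qquad 0<\eta<1 .
\]

By Montel's theorem, a subsequence of $\Phi_N$ converges in the open
disc to a holomorphic function $\Phi$ with $|\Phi|\le\Lambda$. The
identity $\Phi\Delta=1-r^2$ extends from $(0,1)$ to the disc. Hence
$|\Delta|\ge(1-r^2)/\Lambda$ on the closed disc. On the other hand,
\[
\Delta(i\lambda)=(1+r^2)\cos(c\lambda+2\arctan r),
\]
and by \eqref{eq.viol} this vanishes for some $\lambda\in(0,1]$. This
contradiction proves (i). The continuous example corresponds to
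$V_j=0$, $V_c=2\pi$.

\begin{remark}
Mollify the measure $\rho$ of the continuous example. By lower
semicontinuity we obtain smooth nondecreasing coefficients with
$1\le a\le e^{2\pi}$ whose best constants in the dispersive estimate
tend to infinity. After a dilation of $x$, the same is true with $t$
restricted to $[1,\infty)$. Thus, from $V=2\pi$ on, the constants in
parts (i) and (ii) of Theorem \ref{th.1} cannot be bounded in terms of
$V$, $\inf a$ and $\sup a$ alone.
\end{remark}

\section{Proof of the negative result for $p<\infty$}\label{sec.p}

Let $2<p<\infty$ and $0<c\le1/10$. By Lemma \ref{lem.baire}, part (ii)
of Theorem \ref{th.2} will follow if we find $r\in(0,1)$ such that
$\Lambda_N(p)\to\infty$. We isolate the wave which bounces $N$ times
between the two large jumps and test it against a tensor power. Tensor
powers are used in a similar way in the symbolic calculus of Fourier
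algebras, see \cite[Chapter 6]{Ru}.

Let $U=U_{\pi/2}$ and
\[
g(\theta_1,\dots,\theta_N)=\prod_{j=1}^Ne^{-2ic\sin\theta_j}.
\]
In each variable $U$ fixes the even harmonics and multiplies the odd
ones by $i$. It therefore sends $e^{-2ic\sin\theta}$ to
$\cos(2c\sin\theta)+\sin(2c\sin\theta)$. This function has norm $1$ in
$L^2(\T)$ and its modulus is not constant. Since $p'<2$, its norm
$\gamma$ in $L^{p'}(\T)$ is less than $1$, and
$\|Ug\|_{L^{p'}}=\gamma^N$. We choose $r\in(0,1)$ with
\begin{equation}\label{eq.r}
r^3>\gamma .
\end{equation}

Denote by $\langle\cdot,\cdot\rangle$ the scalar product in the
variables $\theta_1,\dots,\theta_N$. We have
$\langle\cT_N,g\rangle=\langle U\cT_N,Ug\rangle$. By H\"older's
inequality, this function of $(\theta_0,\theta_{N+1})$ satisfies
\begin{equation}\label{eq.holder}
\|\langle\cT_N,g\rangle\|_{L^1(\T^2)}\le\Lambda_N(p)\,\gamma^N .
\end{equation}
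In \eqref{eq.T} we have $|X|^2-|Y|^2=1-|w|^2>0$, so we may expand
$\cT_N$ in powers of $\zeta$. The coefficient of $\zeta^N$ in
$\langle\cT_N,g\rangle$ is $(-1)^N(1-r^2)R(w)$, where
\[
R(w)=\big\langle Y(w)^NX(w)^{-N-1},g\big\rangle=\sum_{k\ge0}R_kw^k .
\]
Since $\|P-I\|\le e^c-1<1/9$, for $|w|\le2$ we have $|X(w)|\ge3/4$ and
$|Y(w)|\le9/4$. Thus $R$ is holomorphic on this disc and bounded by
$2\cdot3^N$. From \eqref{eq.holder} and from Cauchy's inequalities we
obtain, respectively,
\[
(1-r^2)\,r^{N+k}|R_k|\le\Lambda_N(p)\,\gamma^N,\qquad
|R_k|\le2\cdot3^N2^{-k}.
\]
We use the first bound for $k\le2N$ and the second for $k>2N$. This gives
\begin{equation}\label{eq.upper}
|R(1)|\le\frac{2N+1}{1-r^2}\Big(\frac\gamma{r^3}\Big)^N\Lambda_N(p)
+2\Big(\frac34\Big)^N .
\end{equation}

It remains to bound $R(1)$ from below. The matrices $E(\theta)$
preserve the set of vectors of the form $(\overline X,X)$. Hence at
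$w=1$ we have $Y=\overline X$, and
\[
R(1)=\int_{\T^N}X^{-1}e^{-2i\Psi}\,d\theta,\qquad
\Psi=N\arg X-c\sum_{j=1}^N\sin\theta_j .
\]
Put $q=\tanh(c/N)$ and expand the product which defines $P$. We find
\[
X=\cosh^N\Big(\frac cN\Big)\,(1+Z+Z'),\qquad
Z=q\sum_{j=1}^Ne^{i\theta_j},\qquad
Z'=\sum_{|S|\ge2}q^{|S|}e_S(\theta).
\]
Here $S$ runs over subsets of $\{1,\dots,N\}$, and $e_S$ is a character
of $\T^N$ which involves exactly the variables $\theta_j$ with
$j\in S$. These characters are orthonormal, and so
\[
\|Z\|_{L^2}^2\le\frac{c^2}N,\qquad
\|Z'\|_{L^2}^2=\sum_{n\ge2}\binom Nnq^{2n}\le\Big(\frac{c^2}N\Big)^2 .
\]
Moreover $|Z+Z'|\le e^c-1<1/9$. In particular $X^{-1}\to1$ in $L^2$, and
\[
|\arg X-\Im Z|\le|Z'|+|Z+Z'|^2 .
\]
Since $Nq-c=O(N^{-2})$, it follows that
$\|\Psi\|_{L^1}\le3c^2+O(1/N)$. Consequently
\[
\limsup_{N\to\infty}|R(1)-1|\le6c^2<\tfrac12 .
\]
Together with \eqref{eq.r} and \eqref{eq.upper}, this shows that
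$\Lambda_N(p)$ grows exponentially. The proof of Theorem \ref{th.2} is
complete.

\end{document}
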